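\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cHZ}{\hat c_{\mathrm{HZ}}}
\newcommand{\dist}{\operatorname{dist}}

\title{An energy-capacity inequality for non-monotone Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Lagrangian Hofer-Zehnder capacity of Lisi and Rieser by the displacement energy, with monotonicity replaced by a vanishing condition on the homology of the based loop space. The condition holds for all orientable aspherical Lagrangians, and it yields the sharp bound on their relative Gromov width. It cannot be omitted.
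\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the modified relative Hofer-Zehnder capacity $\cHZ(W,L)$ of a closed Lagrangian $L\subset(W,\omega)$. Lisi and Rieser introduced it in \cite{LR25} as a variant of their coisotropic capacity \cite{LR20}. They proved that it is bounded by the displacement energy,
\begin{equation}\label{eq:main}
\cHZ(W,L)\le d(L),
\end{equation}
when $L$ is monotone with minimal Maslov number $N_L\ge2$. Our aim is to prove \eqref{eq:main} without monotonicity, and without assuming that $L$ has a Floer homology.

Outside the monotone case, earlier work deals with the relative Gromov width $w(L)$, which satisfies $w(L)\le2\cHZ(W,L)$. Barraud and Cornea \cite{BC06,BC07} conjectured that displaceable Lagrangians are uniruled, with $w(L)\le2d(L)$. This bound is due to Biran and Cornea \cite{BiC09} for monotone Lagrangians and to Charette \cite{Ch15} for orientable surfaces, while Dimitroglou Rizell \cite{DR15} showed that it fails in general. Borman and McLean \cite{BM14} proved $w(L)\le4d(L)$ for orientable Lagrangians of non-positive curvature in Liouville manifolds. Recently, Faisal and Y.~Li \cite[Corollary 16]{FL26} bounded the width of oriented spin aspherical Lagrangians in Liouville domains with $c_1=0$ by Gutt-Hutchings capacities, and deduced $w(L)\le4d(L)$ for them. S.~Li \cite{Li26} obtains uniruling statements in $\C^n$ from a Floer theory on based loops, and Rodrigues \cite{Ro25} gives a finiteness criterion for another version of the capacity. As far as we know, \eqref{eq:main} was open even for non-monotone tori in $\C^2$.

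Throughout, $W$ is connected, $L$ is closed and connected of dimension $n$, and $\K$ is a field. We assume one of the following.
\begin{enumerate}
\item[(W1)] $W$ is geometrically bounded, and on $\pi_2(W)$ either $c_1=0$ or $\omega$ is a non-negative multiple of $c_1$.
\item[(W2)] $W$ is an arbitrary closed symplectic manifold and $\K=\Q$.
\end{enumerate}
Unless $\K$ has characteristic $2$, we also assume that $L$ is orientable and that $w_2(L)$ vanishes on $\pi_2(L)$. We write $\mu$ for the Maslov index and $\Omega L$ for the based loop space.

\begin{thm}\label{T:main}
Let $L\subset W$ be displaceable. Suppose that, for some $E>d(L)$,
\[
H_{1-\mu(\beta)}(\Omega L;\K)=0\quad\text{for all }\beta\in\pi_2(W,L)\text{ with }0<\omega(\beta)<E.
\]
Then $\cHZ(W,L)\le d(L)$.
\end{thm}

If $L$ is monotone with $N_L\ge2$, then (W1) holds and $1-\mu(\beta)<0$, so the case $\K=\Z/2$ contains the theorem of \cite{LR25}. The hypothesis can also hold for purely topological reasons.

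\begin{cor}\label{C:aspherical}
Let $W$ be closed or satisfy \textup{(W1)}, and let $L$ be orientable and aspherical. Then
\[
\tfrac12w(L)\le\cHZ(W,L)\le d(L).
\]
The same holds for any orientable $L$ whose universal cover is spin and which has $\pi_{2k}(L)\otimes\Q=0$ for all $k\ge1$.
\end{cor}

This covers all Lagrangian tori, products of odd-dimensional spheres, compact Lie groups, and all orientable prime $3$-manifolds other than $S^1\times S^2$. Both inequalities are equalities for product tori in $\C^n$. In particular, the factor $4$ in \cite{BM14,FL26} is replaced by the optimal factor $2$.

The definition of $\cHZ$ asks that the Hamiltonian attain its maximum over $L$ on a ball. We can relax this as well; see Definition \ref{def:adm} for the terminology.

\begin{thm}\label{T:domain}
Let $W$ be geometrically bounded and $L$ monotone. Let $H$ be weakly admissible, and suppose that $D(H)$ is homotopy equivalent to a CW complex of dimension at most $N_L-2$. Then $m(H)\le d(L)$.
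\end{thm}

These results are proved in Section \ref{S:proof}. We use the Hamiltonian Floer complex of a flow which follows an admissible Hamiltonian for part of the time, and a fast geodesic flow near $L$ for the remainder. Functions concentrated near $L$ are used in a similar way in \cite{Vi90,BM14} and in relative symplectic cohomology \cite{Gr23,Va21}. Degree arguments in loop space homology go back to \cite{Vi90,Fu06}. We take the idea of switching on the admissible Hamiltonian in small steps from \cite{LR25}. The main new ingredient is a local Floer homology, in the spirit of \cite{Gi10}, which is isolated uniformly in the speed of the geodesic flow and which computes $H_*(\Omega L)$.

One would like \eqref{eq:main} to hold for every closed Lagrangian. In Section \ref{S:examples} we explain why it does not, and we show that it fails even for a monotone Lagrangian with $N_L=1$. We do not claim that the hypothesis of Theorem \ref{T:main} is necessary. For instance, we leave open the cases of Klein bottles and of connected sums of aspherical $3$-manifolds.

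\section{The modified relative Hofer-Zehnder capacity}

\subsection{The capacity and a normal form}

Our sign convention is $\omega(X_H,\cdot)=-dH$. The displacement energy is defined using the norm $\int_0^1(\max F_t-\min F_t)\,dt$ of compactly supported Hamiltonians. The width $w(L)$ is the supremum of $\pi r^2$ over symplectic embeddings of $B^{2n}(r)$ for which the preimage of $L$ is $B^{2n}(r)\cap\R^n$.

\begin{defn}\label{def:adm}
A compactly supported function $H\colon W\to\R$, with maximum $m(H)>0$, is weakly admissible if
\begin{enumerate}
\item every trajectory of $X_H$ which goes from $L$ to $L$ in a time $T\in(0,1]$ is constant;
\item the critical values of $H|_L$ are exactly $0$ and $m(H)$.
\end{enumerate}
We then put $D(H)=\{x\in L\mid H(x)\ge m(H)/2\}$. We call $H$ admissible if, in addition, $L\cap H^{-1}(m(H))$ is a closed $n$-ball. Following \cite{LR25}, $\cHZ(W,L)$ is the supremum of $m(H)$ over admissible $H$.
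\end{defn}

If $H$ is admissible, then $D(H)$ is contractible. Indeed, the gradient flow deforms $D(H)$ into arbitrarily small neighbourhoods of the ball, and a small enough neighbourhood is null-homotopic in $D(H)$.

On a ball of capacity $a$ as in the definition of $w(L)$, a non-constant trajectory of $\phi(\pi|z|^2)$ returns to $\R^n$ after time $1/(2|\phi'|)$. There are thus admissible functions with maximum close to $a/2$, and $w(L)\le2\cHZ(W,L)$.

It will be convenient to turn $H$ upside down and to straighten it near $L$.

\begin{lem}\label{lem:normal}
Let $H_0$ be weakly admissible and $0<m<m(H_0)$. There are a function $H\colon W\to[0,m]$, equal to $m$ outside a compact set, and a Weinstein neighbourhood $\pi\colon N\to L$ such that:
\begin{enumerate}
\item $H=f\circ\pi$ on $N$, where $f=H|_L$ has only the critical values $0$ and $m$;
\item $D=f^{-1}(0)$ is a domain isotopic to $D(H_0)$;
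\item every trajectory of $X_H$ from $L$ to $L$ of time at most $1$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H_1=m(H_0)-H_0$ and $f_1=H_1|_L$. Fix $0<c_0<(m(H_0)-m)/2$, and let $Y=\{c_0\le f_1\le m(H_0)-c_0\}\subset L$. Take any Weinstein neighbourhood, with points written $(q,\xi)$, and set $H^r=(1-r)f_1\circ\pi+rH_1$ for $r\in[0,1]$.

Along $L$, the vertical component of $X_{H^r}$ is $-df_1$. Near $Y$, the field $X_{H^r}$ is therefore transverse to the hypersurface $\Sigma=\{\xi(\nabla f_1)=0\}\supset L$. There we solve
\[
dk_r(X_{H^r})=H_1-f_1\circ\pi,\qquad k_r|_\Sigma=0.
\]
Then $dk_r=0$ along $L$. After cutting off $k_r$ away from $Y$, its flow $\phi_r$ fixes $L$ pointwise, and $H^r\circ\phi_r$ is independent of $r$ near $Y$. Changing the Weinstein embedding by $\phi_1$, we obtain $H_1=f_1\circ\pi$ near $Y$.

Now take $H=\rho\circ H_1$, where $\rho=0$ on $(-\infty,c_0]$, $\rho=m$ on $[m(H_0)-c_0,\infty)$, and $0<\rho'\le1$ in between. Then (1) and (2) hold for $N$ small. The trajectories of $H$ are those of $H_0$, reversed and slowed down, which gives (3).
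\end{proof}

\subsection{Sharpness, and failure of the inequality in general}\label{S:examples}

Let $L\subset\C^n$ be a product of circles, the smallest of which encloses area $a$. Displacing that circle gives $d(L)\le a$. For $a'<a$, a disk of area $2a'$ embeds in each factor so that it meets the circle exactly in a diameter. Hence $w(L)\ge2a$, and Corollary \ref{C:aspherical} gives $\frac12w(L)=\cHZ(\C^n,L)=d(L)=a$.

The first two examples below are due to Dimitroglou Rizell \cite{DR15}, using \cite{EEMS13,Lin16}. The third is a variation on them.

\begin{prop}\label{P:examples}
There are closed Lagrangians $L\subset\C^n$ with $\cHZ(\C^n,L)=\infty$ of each of the following types:
\begin{enumerate}
\item $L\cong S^1\times S^{2k}$, for any $k\ge1$;
\item $L$ is a non-orientable aspherical surface;
\item $L\subset\C^3$ is monotone with $N_L=1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Proposition 1.4]{DR15}, the concatenation of an exact Lagrangian cap with an arbitrary Lagrangian filling has infinite width. For (1) and (2), see \cite[Section 1.2.1]{DR15}; the surface in (2) is aspherical because $\R P^2$ does not embed as a Lagrangian in $\C^2$.

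For (3), we use the exact immersed $3$-sphere of \cite{EEMS13}, as described in \cite[Section 1.3]{DR15}. It consists of an exact cap and an immersed filling with one double point, of Legendrian contact homology grading $1$. A double point can be removed by either of two surgeries \cite{Po91}. Each creates a loop, which we orient to have positive area. Its Maslov index is the grading plus a constant that depends only on the type of surgery. The Whitney sphere in $\C^3$ has grading $3$ and yields the indices $2$ and $3$. Our sphere therefore yields the indices $0$ and $1$.

The first surgery gives (1) for $k=1$. For the second, $\pi_2(\C^3,L)\cong\Z$ is generated by a class of positive area and Maslov index $1$, and $L$ still contains the cap.
\end{proof}

In (1), the generator of positive area has Maslov index $2-2k$ \cite{EEMS13}, and $H_{2k-1}(\Omega S^{2k};\Q)\neq0$. In (3), the offending group is $H_0(\Omega L)$. Together with Corollary \ref{C:aspherical}, the proposition shows that \eqref{eq:main} holds for all Lagrangian embeddings of $S^1\times S^k$ exactly when $k$ is odd, and that $S^1\times S^2$ is the only exception among orientable prime $3$-manifolds. Finally, the examples of \cite[Section 2.2]{LR25} show that Theorem \ref{T:domain} fails when $N_L=2$ and $D(H)$ is homotopy equivalent to a circle.

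\section{Filtered Floer complexes and loop spaces}

\subsection{Hamiltonian Floer homology}

For $G\colon S^1\times W\to\R$, where $S^1=\R/\Z$, the action of a loop $\gamma$ with a capping disk $w$ is
\[
\A_G(\gamma,w)=\int w^*\omega-\int_{S^1}G(t,\gamma(t))\,dt.
\]
This is the negative of the action used in \cite{LR25}. We identify cappings which differ by a sphere on which $\omega$ and $c_1$ vanish. Capped orbits are graded by the Conley-Zehnder index, normalized so that a $C^2$-small non-degenerate minimum has degree $n$.

If $W$ is open, we fix a proper function $g\ge0$ with bounded gradient. Near infinity, all our Hamiltonians will be small perturbations of $\nu g$ plus a function of $t$, with $\nu>0$ small. If $W$ is closed, we put $g=0$.

Given $G\le G'$, we use the homotopy $G_s=G+\chi(s/T)(G'-G)$. Here $T\ge1$, and $\chi$ rises from $0$ to $1$ on $[0,1]$ with $0\le\chi'\le2$. The negative gradient equation for $u\colon\R\times S^1\to W$ is
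\begin{equation}\label{eq:floer}
\partial_su=J\bigl(\partial_tu-X_{G_s}(u)\bigr).
\end{equation}
We write $u(s)$ for the loop $u(s,\cdot)$. Along a solution the action is non-increasing, and it drops in total by
\begin{equation}\label{eq:energy}
\E(u)=\int_{\R\times S^1}\bigl(|\partial_su|^2+(\partial_sG_s)(u)\bigr)\,ds\,dt.
\end{equation}

We need the following standard facts, for non-degenerate Hamiltonians and generic $J$.
\begin{enumerate}
\item[(F1)] The capped $1$-periodic orbits generate a Novikov-completed complex $CF_*(G)$ over $\K$, whose differential lowers the action. We write $CF^{[a,b)}=CF^{<b}/CF^{<a}$, and $HF^{[a,b)}$ for its homology.
\item[(F2)] For $G\le G'$ there are continuation maps $CF(G)\to CF(G')$ which do not increase the action. The induced maps on $HF^{[a,b)}$ are functorial and independent of choices.
\item[(F3)] If $G\ge0$, the planes solving \eqref{eq:floer} for the homotopy from $0$ to $G$ define a cycle $\mathbf 1_G\in CF_n(G)$ of action at most $0$.
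\item[(F4)] In each of these counts, a coefficient vanishes if the corresponding compactified moduli space is empty. It is the usual signed count if that space consists of regular, unbroken solutions without bubbles.
\end{enumerate}
Under (W1), see \cite{HS95,PSS96}, and \cite[Theorems 1.1 and 1.3]{Gr23} for open $W$. Under (W2) the counts are virtual; see \cite{Pa16,Va21,FOOO19}. The conditions (W1) and (W2) serve only to provide these facts.

\begin{lem}\label{lem:slow}
For every solution $u$ of \eqref{eq:floer} there is an $s_0\in\R$ with
\[
\|\partial_su(s_0)\|_{L^2}^2\le\frac{2\E(u)}{T}\quad\text{and}\quad\int_{S^1}(G'-G)(t,u(s_0,t))\,dt\le\E(u).
\]
\end{lem}

\begin{proof}
The measure $T^{-1}\chi'(s/T)\,ds$ has mass $1$ and density at most $2/T$. By \eqref{eq:energy}, the average of $\frac T2\|\partial_su(s)\|^2+\int(G'-G)(u(s))\,dt$ with respect to it is at most $\E(u)$.
\end{proof}

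\subsection{The cotangent bundle}

We write $(q,\xi)$ for points of $T^*L$ and $\alpha=\xi\,dq$ for the Liouville form. Let $\Lambda$ be the space of free loops in $L$ of class $W^{1,2}$. Let $\LL$ be the rank one local system on $\Lambda$ whose monodromy along a loop of loops is given by the value of $w_2(L)$ on the corresponding torus. Under our standing assumptions, $\LL$ is trivial on $\Omega L$ and on the component of contractible loops.

Consider a fibrewise uniformly convex Hamiltonian $\hat G=\frac12a(t)|\xi|^2+U(t,q,\xi)$, where $a>0$ and $U$ is $C^2$-bounded. Let $S\colon\Lambda\to\R$ be the action functional of its Legendre transform. Orbits of $\hat G$ have the action $\int x^*\alpha-\int\hat G$, and are graded by the Maslov index relative to the vertical distribution.

\begin{thm}[Abbondandolo-Schwarz \cite{AS06}; see \cite{APS08} for non-orientable $L$]\label{T:AS}
Let $\hat G$ be non-degenerate, and let $J$ be generic and close to the Levi-Civita almost complex structure. There is a chain isomorphism from the Morse complex of $S$, with coefficients in $\LL$, to the Floer complex of $\hat G$. It respects free homotopy classes, and it sends a critical point to $\pm$ the corresponding orbit plus orbits of smaller action. Hence
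\[
HF^{[a,b)}_*(\hat G)\cong H_*(\{S<b\},\{S<a\};\LL).
\]
\end{thm}

If $\hat G\le\hat G'$, then $S'\le S$, and the continuation map corresponds to the inclusion of sublevel sets. We recall why. The isomorphism counts solutions on $[0,\infty)\times S^1$ for which $\pi\circ u(0)$ lies on a given descending manifold. It is filtered because $\A_{\hat G}(x)\le S(\pi\circ x)$ for every loop $x$. Since continuation maps compose, we may take $\hat G'$ close to $\hat G$, so that the a priori estimates of \cite{AS06} apply to the homotopy. Count the same solutions for the translated homotopies $\hat G_{s-R}$, $R\in\R$. For $R\ll0$ this is the count for $\hat G'$. As $R\to+\infty$ it breaks into the count for $\hat G$ followed by the continuation map. The resulting chain homotopy is filtered, because $\A_{\hat G_{-R}}\le\A_{\hat G}$.

\subsection{A family of Hamiltonians}

Fix $H$, $f$, $D$, $N$ and $m$ as in Lemma \ref{lem:normal}. Write $N_r=\{|\xi|\le r\}$. After shrinking $N$ and rescaling a metric on $L$, we may assume that $N=N_3$ and that $g=0$ on $N$. We make the following choices.
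\begin{itemize}
\item $K\colon W\to[0,1]$ is a non-decreasing function of $|\xi|$ on $N$, equal to $\frac12|\xi|^2$ on $N_1$ and to $1$ outside $N_2$.
\item $o$ is an interior point of $D$, and $h\ge0$ is a compactly supported function on $W$. On $N_1$ it is pulled back from a function on $L$ whose only zero is a non-degenerate minimum at $o$.
\item $I=[-\frac18,\frac18]$ and $A=[-\frac14,\frac14]$ are arcs in $S^1$, and $I^*$ is the closure of $S^1\setminus I$. The functions $\eta,\kappa\colon S^1\to[0,\infty)$ have integral $1$. The support of $\eta$ lies in the interior of $I$, and $\kappa^{-1}(0)=A$.
\end{itemize}
For a fixed small $\nu>0$, and parameters $\lambda\ge0$ and $\tau\in[0,1]$, we consider
\begin{equation}\label{eq:G}
G=\lambda\kappa K+\tau\eta H+\nu(K+\eta h+g)+P.
\end{equation}
The perturbation $P\ge0$ is supported in $\operatorname{int}(I)\times(W\setminus\{o\})$ and has $\|P\|_{C^3}<\nu^2$. These Hamiltonians form a convex set. They are non-negative, and $o$ is the only point at which they vanish for all $t$. A \emph{model} for $G$ is a Hamiltonian on $T^*L$ of the form
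\[
\hat G=\tfrac12(\nu+\lambda\kappa)|\xi|^2+\tau\eta f(q)+\nu\eta h(q)+\hat P,
\]
where $\hat P\ge0$ is an extension of $P|_{N_1}$, supported over $I$ and of $C^3$-norm $O(\nu^2)$. Thus $\hat G=G$ on $N_1$, and $\hat G$ is uniformly convex for small $\nu$.

We shall see that the constant orbit $o$ is non-degenerate. Any other orbit avoids $o$, and is made non-degenerate by adding a generic small non-negative term to $P$ or $\hat P$. Whenever a Floer complex is mentioned, this is understood to have been done. By using summable increments, we can do it along an increasing sequence of Hamiltonians and keep the models increasing too.

Fix a geometrically bounded compatible $J_0$ which is the Levi-Civita structure on $N$. We use generic small perturbations of $J_0$ which equal $J_0$ on $I^*\times N$. In the model we use the same structures on $N_1$, and the Levi-Civita structure over $I^*$. Every solution of \eqref{eq:floer} passes through the times $t\in I$, so such perturbations suffice for transversality.

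\begin{lem}\label{lem:o}
The following hold for $\nu$ small.
\begin{enumerate}
\item The functional $S$ of $\hat G$ is non-negative on loops with $\gamma(0)=o$. The constant loop $o$ is a non-degenerate critical point of index $n$, and its Hessian is positive definite on variations which vanish at $t=0$.
\item For $b>0$, the orbit $o$ with its constant capping is a cycle in $CF_n^{[0,b)}(G)$. In this window $\mathbf 1_G=\pm o$, and continuation maps between Hamiltonians \eqref{eq:G} send $o$ to $\pm o$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $I$ we have $\hat G\le\nu|\xi|^2+C\dist(q,o)^2$ with $C$ independent of the parameters. There the Lagrangian is at least $|\dot q|^2/4\nu-C\dist(q,o)^2$, while over $I^*$ it is purely kinetic. If $\gamma(0)=o$, then $\dist(\gamma(t),o)^2\le\int_I|\dot\gamma|^2$ for $t\in I$. So for small $\nu$, $S(\gamma)$ is at least a positive multiple of $\int|\dot\gamma|^2$. The Hessian is thus positive definite on a subspace of codimension $n$. The term $\nu\eta h$ makes it negative definite on constant variations. This proves (1).

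The orbit $o$ has action $0$, so it is a cycle in the window $[0,b)$. A continuation solution starting at $o$, or a plane, which ends at action at least $0$ has $\E(u)=0$. It is therefore constant, equal to $o$. The linearized equation has index $0$, and it is the equation \eqref{eq:floer} for the Hessians at $o$, which again increase with $s$. By \eqref{eq:energy} its kernel is trivial. Now (2) follows from (F4).
\end{proof}

\subsection{Local Floer homology}

Fix $\tau_0\in(0,1)$ and $m'\in(m/2,m)$. Choose $c>0$ so that $6c<\tau_0m$ and $|df|\le\frac18$ on $\{f\le3c\}$. Define two neighbourhoods of $D$ by
\[
B_j=\{(q,\xi)\mid f(q)\le jc,\ |\xi|\le j/8\},\qquad j=1,2.
\]
In this subsection $\tau\in[\tau_0,1]$.

A loop $\gamma$ in $N$ has a \emph{local action} $\A^N_G(\gamma)=\int\gamma^*\alpha-\int G(t,\gamma)\,dt$. A capping $w$ of $\gamma$ determines a disk $\beta$ with boundary on $L$, and
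\[
\A_G(\gamma,w)=\A_G^N(\gamma)+\omega(\beta).
\]
The degree of a capped orbit in $N$ is its degree in $T^*L$ plus $\mu(\beta)$. We identify two disks if they have the same area, the same Maslov index and freely homotopic boundaries. The class $\beta$ is unchanged under homotopies of $\gamma$ within $N$.

Let $C_\beta^{[a,b)}(G)\subset CF^{[a,b)}(G)$ be spanned by the capped orbits $x$ with $x(0)\in B_2$ and class $\beta$. (Such orbits lie in $N_{1/2}$, by Lemma \ref{lem:almost} below.) Let $\Lambda_\beta\subset\Lambda$ be the component containing $\partial\beta$. For $Y\subset L$, write $\Lambda_\beta|_Y$ for the loops in it with $\gamma(0)\in Y$, and put
\[
\mathcal H_*(\beta)=H_*(\Lambda_\beta|_D,\Lambda_\beta|_{\partial D};\LL).
\]
The goal of this subsection is the following theorem.

\begin{thm}\label{T:local}
There are constants $\hbar\in(0,c]$, $\lambda_0$ and $C_0$ such that the following hold for all small $\nu$ and all $\lambda\ge\lambda_0$. Put $\zeta=C_0\nu$.
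\begin{enumerate}
\item If $b-a\le\hbar$ and $b-\omega(\beta)\le7c$, then $C_\beta^{[a,b)}(G)$ is a direct summand of the complex $CF^{[a,b)}(G)$. Up to a shift of degree by $\mu(\beta)$, it is also a direct summand of $CF^{[a-\omega(\beta),b-\omega(\beta))}(\hat G)$. Continuation maps respect both splittings and agree on this summand.
\item Suppose that $b+\zeta-a\le\hbar$ and $b+\zeta-\omega(\beta)\le7c$. Let $y\in C_\beta^{[a,b)}(G)$ be a cycle of degree $k$, and assume that
\[
\omega(\beta)\notin[a+\zeta,b+\zeta)\quad\text{or}\quad\mathcal H_{k-\mu(\beta)}(\beta)=0.
\]
Let $G=G_1\le G_2\le\dots$ have the same $\tau$, with $\lambda_i\to\infty$ and with increasing models. Then $y$ maps to zero in $HF^{[a+\zeta,b+\zeta)}(G_i)$ for large $i$.
\item If $0<b\le\hbar$, then $[o]\ne0$ in $HF_n^{[0,b)}(G)$.
\end{enumerate}
\end{thm}

The important point is that $\hbar$ does not depend on $\lambda$. We begin with two lemmas. They hold, with the same proofs, for the models, where $K$ stands for $\frac12|\xi|^2$ and $H$ for $f\circ\pi$. Call a loop $\gamma$ an \emph{$\epsilon$-orbit} of $G$ if $\|\dot\gamma-X_G(\gamma)\|_{L^2}\le\epsilon$.

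\begin{lem}\label{lem:almost}
There are $\epsilon,\sigma>0$ such that, for all small $\nu$ and all $\lambda\ge0$, every $\epsilon$-orbit $\gamma$ of $G$ has the following properties.
\begin{enumerate}
\item If $\gamma(0)\in B_2$, then $\gamma$ lies in the interior of $N_{1/2}$, $\int\eta H(\gamma)\le3c$, and
\[
-4c\le\A_G^N(\gamma)-\lambda\int\kappa K(\gamma)\le c.
\]
\item If $\int\kappa K(\gamma)\le\sigma$ and $\int\eta H(\gamma)\le m'$, then $\gamma(0)\in B_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $I^*$ the flow of $G$ preserves $K$. Since $\sqrt K$ is Lipschitz, $\sqrt{K(\gamma)}$ varies by $O(\epsilon)$ on $I^*$, whatever the value of $\lambda$. Over $I$ the Hamiltonian does not involve $\lambda$. By Gronwall's inequality, if $\gamma|_I$ meets $N_{1/2}$ then it is within $O(\epsilon+\nu)$ of a trajectory of $\tau\eta H$.

A trajectory of $\tau\eta H$ starting in $B_2$ keeps $q$ fixed and changes $\xi$ by at most $|df(q)|\le\frac18$. So if $\gamma(0)\in B_2$, then $|\xi|<\frac12$ along $\gamma$, and $f\le3c$ along $\gamma|_I$. On $N_1$ we have $\alpha(X_K)=2K$ and $\alpha(X_H)=0$. Hence
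\begin{align*}
\A_G^N(\gamma)&=\int\bigl(\alpha(X_G)-G\bigr)\,dt+\int\alpha(\dot\gamma-X_G)\,dt\\
&=\lambda\int\kappa K(\gamma)-\tau\int\eta H(\gamma)+O(\epsilon+\nu),
\end{align*}
which proves (1).

Suppose that (2) fails along a sequence with $\epsilon,\sigma,\nu\to0$. The endpoints of $\gamma|_I$ approach $L$. A subsequence of these paths therefore converges to a trajectory of $\tau\eta H$ from $L$ to $L$, with $\tau\in[\tau_0,1]$, on which $H\le m'<m$. By Lemma \ref{lem:normal} the limit is a constant in $D$. But $D$ lies in the interior of $B_1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:confine}
Put $\lambda_0=13c/\sigma$. There is an $\hbar\in(0,c]$ with the following property, for all small $\nu$. Let $G\le G'$ be of the form \eqref{eq:G}, with non-decreasing parameters and $\lambda\ge\lambda_0$. Let $u$ be a solution of \eqref{eq:floer} with $\E(u)\le\hbar$. Suppose that, for some $s_0\in[-\infty,\infty]$, the loop $u(s_0)$ is an $\epsilon$-orbit of $G_{s_0}$ with $u(s_0,0)\in B_2$ and local action at most $7c$. Then $u$ takes values in $N_{1/2}$, and $u(s,0)\in B_2$ for all $s$.
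\end{lem}

\begin{proof}
Combining the two parts of Lemma \ref{lem:almost} with the choice of $\lambda_0$ gives:
\begin{equation}\label{eq:star}
\text{an $\epsilon$-orbit with $\gamma(0)\in B_2$ and $\A^N\le9c$ has $\gamma(0)\in B_1$.}
\end{equation}
In particular we may take $s_0$ finite, with $u(s_0,0)\in B_1$ and local action at most $8c$. We make two observations about solutions of small energy.

First, fix $\epsilon'\le\epsilon$ with $0<\epsilon'<\frac12\dist(B_1,\partial B_2)$. If $\hbar$ is small, then $|\partial_su|\le\epsilon'$ at every point of $\R\times I$ which is mapped into $N_{1/2}$. Indeed, on $\R\times A\times N_1$ the equation does not involve $\lambda$ and has uniformly bounded coefficients. The monotonicity lemma, applied to the graph of $u$, shows that a disk of fixed radius about such a point is mapped into $N_1$. On that disk, solutions with energy tending to $0$ cannot bubble, so they subconverge in $C^1$ to a map with $\partial_su=0$. As in the proof of Lemma \ref{lem:almost}, it follows that $u(\{s\}\times I)\subset N_{1/2}$ whenever $u(s,0)\in B_2$.

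Second, if $u$ maps the boundary of a rectangle $[s_1,s_2]\times I^*$ into $N_{1/2}$, then it maps the whole rectangle into $N_{1/2}$. To see this, note that over $I^*$ the equation on $N_3\setminus N_2$ is the unperturbed Cauchy-Riemann equation for $J_0$. By the monotonicity lemma, crossing this shell costs a fixed amount of energy. So for small $\hbar$ the rectangle is mapped into $N$. (This step is not needed in the model.) There we have $G_s=a(s,t)\phi(v)$, where $v=\frac12|\xi|^2$, $\phi'\ge0$ and $\partial_sa\ge0$. Using $\alpha\circ J_0=dv$, one finds that $v\circ u$ satisfies
\[
(\partial_s^2+\partial_t^2)v=|\partial_su|^2+b\,\partial_sv+2v\,\phi'(v)\,\partial_sa
\]
for a bounded function $b$. The maximum principle now gives the claim.

Suppose that $u(s,0)$ leaves $B_2$ as $s$ moves away from $s_0$ in either direction. By the first observation, before it first reaches $\partial B_2$ it spends an $s$-interval of length $1$ in $B_2\setminus B_1$. Choose $s_1$ in this interval with $\|\partial_su(s_1)\|^2\le\hbar$. For $\hbar$ small, $u(s_1)$ is an $\epsilon$-orbit, so it lies in $N_{1/2}$. By the two observations, the whole cylinder between $s_0$ and $s_1$ lies in $N_{1/2}$. Across this cylinder the local action changes by the same amount as the action, so it is at most $8c+\hbar\le9c$ at $s_1$. This contradicts \eqref{eq:star}.

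Hence $u(s,0)\in B_2$ for all $s$. The limiting orbits then lie in the interior of $N_{1/2}$, and the two observations confine $u$ to $N_{1/2}$.
\end{proof}

We also take $\hbar$ smaller than the area of any non-constant holomorphic sphere. Then no bubbling occurs below energy $\hbar$, and Lemma \ref{lem:confine} applies to broken solutions one component at a time.

\begin{proof}[Proof of Theorem \ref{T:local}]
(1) A solution contributing to the differential or to a continuation map in the window $[a,b)$ has $\E(u)<\hbar$. If either end is a generator of $C_\beta^{[a,b)}$, that end has local action less than $b-\omega(\beta)\le7c$. By Lemma \ref{lem:confine}, the solution lies in $N_{1/2}$ and its other end is also a generator of $C_\beta^{[a,b)}$. The same reasoning applies in the model. The two equations agree on $N_1$, so the moduli spaces between these generators coincide, as do their linearized operators and orientations. We conclude by (F4).

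(2) Put $a'=a-\omega(\beta)$ and $b'=b-\omega(\beta)$. We may assume that $C_\beta^{[a,b)}(G)\neq0$. Then $b'>-4c$ by Lemma \ref{lem:almost}, so $a'>-5c>-\tau m$.

Let $S_i$ be the functional of $\hat G_i$, restricted to $\Lambda_\beta$, and let $S_\infty=\inf_iS_i$. The set $\{S_\infty<r\}$ is the increasing union of the open sets $\{S_i<r\}$. By (1) and Theorem \ref{T:AS}, it suffices to show that the inclusion
\begin{equation}\label{eq:incl}
(\{S_\infty<b'\},\{S_\infty<a'\})\longrightarrow(\{S_\infty<b'+\zeta\},\{S_\infty<a'+\zeta\})
\end{equation}
induces zero on homology in degree $k-\mu(\beta)$. Define
\[
\bar S(\gamma)=\frac1{2\nu}\int_A|\dot\gamma|^2\,dt-\tau\int\eta f(\gamma)\,dt,\qquad\Phi(\gamma)=-\tau f(\gamma(0)).
\]
The kinetic term over $S^1\setminus A$ tends to $0$ as $\lambda_i\to\infty$. Thus $\bar S-C\nu\le S_\infty\le\bar S$ for a constant $C$ independent of the parameters.

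For $\theta\in[0,1]$, let $\varrho_\theta\colon S^1\to S^1$ be the degree one map which is $t\mapsto\theta t$ on $A$ and is linear on the complement. Composing with $\varrho_\theta$ multiplies $\int_A|\dot\gamma|^2$ by at most $\theta$. Moreover, for $t\in A$ and after enlarging $C$,
\[
|f(\gamma(t))-f(\gamma(\theta t))|\le\|df\|_\infty\sqrt{1-\theta}\,\|\dot\gamma\|_{L^2(A)}\le\frac{1-\theta}{2\nu}\int_A|\dot\gamma|^2+C\nu.
\]
Therefore
\[
\bar S(\gamma\circ\varrho_\theta)\le\bar S(\gamma)+C\nu,\qquad\bar S(\gamma\circ\varrho_0)=\Phi(\gamma).
\]
Take $C_0=2C$. Then \eqref{eq:incl} is homotopic, as a map of pairs, to $\gamma\mapsto\gamma\circ\varrho_0$, and this map factors through the pair
\[
(\{\Phi<b'+\zeta\},\{\Phi<a'+\zeta\}).
\]

For $r>0$ we have $\{\Phi<r\}=\Lambda_\beta$. For $-\tau m<r\le0$, the inclusion $\{\Phi<r\}\subset\Lambda_\beta|_{L\setminus D}$ is a homotopy equivalence, since $f$ has no critical values in $(0,m)$ and evaluation at $0$ is a fibration. So the last pair has no homology unless $a'+\zeta\le0<b'+\zeta$. In that case its homology is $\mathcal H_*(\beta)$, by excision. This proves (2).

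(3) By (1) with $\beta=0$, it suffices to show that $[o]\ne0$ in $HF^{[0,b)}(\hat G)$. By Theorem \ref{T:AS}, this class corresponds to the descending disk of $o$ in $H_n(\{S<b\},\{S<0\})$. Here we restrict to contractible loops, where $\LL$ is trivial. By Lemma \ref{lem:o}(1), evaluation at $0$ maps this pair to $(L,L\setminus\{o\})$, and it is a local diffeomorphism on the descending disk near $o$. The class therefore maps to a generator of $H_n(L,L\setminus\{o\})$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

All the results of the introduction follow from the next statement.

\begin{thm}\label{T:general}
Let $H_0$ be weakly admissible with $m(H_0)>d(L)$, and let $D=D(H_0)$. For every $E>d(L)$ there is a class $\beta\in\pi_2(W,L)$ with $0<\omega(\beta)<E$ and
\[
H_{n+1-\mu(\beta)}(\Lambda_\beta|_D,\Lambda_\beta|_{\partial D};\LL)\ne0.
\]
\end{thm}

Suppose, for a contradiction, that there is no such class. Choose $b_0$ and $m$ with $d(L)<b_0<E$ and $b_0<m<m(H_0)$, and take $H$ from Lemma \ref{lem:normal}. Choose $\tau_0\in(0,1)$ and $m'\in(m/2,m)$ so that
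\begin{equation}\label{eq:room}
(1-\tau_0)m'>b_0.
\end{equation}
Let $\hbar$, $\lambda_0$ and $\zeta=C_0\nu$ be as in Theorem \ref{T:local}. Our assumption says that $\mathcal H_{n+1-\mu(\beta)}(\beta)=0$ whenever $0<\omega(\beta)<E$.

We first use displacement to kill $o$ by a chain of action less than $b_0$. We then increase $\tau$ in small steps, and show that the action of this chain falls at a rate of about $m'$. Eventually this contradicts Theorem \ref{T:local}(3). The first step is a version of the displacement estimate for relative symplectic cohomology \cite[Remark 4.2.8]{Va18}.

\begin{lem}\label{lem:base}
For $\nu$ small, there is a Hamiltonian $G$ of the form \eqref{eq:G}, with $\tau=\tau_0$ and $\lambda\ge\lambda_0$, such that $[o]=0$ in $HF_n^{[0,b_0)}(G)$.
\end{lem}

\begin{proof}
Choose a Hamiltonian $F$ which displaces $L$ and has norm less than $b_0$. After reparametrizing time and adding a function of $t$, we may assume that $F$ is supported over the interior of $I$, and that $0\le F<e$ for a smooth function $e(t)$ with $\bar e=\int e\,dt<b_0$.

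Let $G_0$ be of the form \eqref{eq:G} with $\lambda=\tau=0$. By adding small non-negative perturbations supported over $I$, choose non-degenerate Hamiltonians $G_1$ close to $G_0+F$ and $G_2$ close to $G_1+\lambda\kappa K$. We can arrange that
\[
G_0\le G_1\le G_1+\lambda\kappa K\le G_2\le G+e,
\]
where $G\ge G_0$ is of the form \eqref{eq:G} with parameters $\lambda$ and $\tau_0$.

There is a $\sigma_F>0$, independent of $\lambda$ and of small $\nu$, such that every $\sigma_F$-orbit $\gamma$ of a Hamiltonian on the segment from $G_1$ to $G_2$ has $\int\kappa K(\gamma)\ge\sigma_F$. Otherwise, as in Lemma \ref{lem:almost}(2), we would obtain in the limit a trajectory of $F$ from $L$ to $L$.

Take $\lambda\ge\max(\lambda_0,b_0/\sigma_F)$. For $T$ large, Lemma \ref{lem:slow} shows that no continuation solution from $G_1$ to $G_2$ has $\E(u)<b_0$. The continuation map from $G_1$ to $G_2$ therefore vanishes on every action window of length $b_0$. Hence so does
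\[
HF^{[-\bar e,b_0-\bar e)}(G_0)\longrightarrow HF^{[-\bar e,b_0-\bar e)}(G+e)=HF^{[0,b_0)}(G).
\]
This map is continuation from $G_0$ to $G$, followed by the change of window. Since $b_0-\bar e>0$, the cycle $\mathbf 1_{G_0}$ defines a class on the left. Its image is $\pm[o]$, by Lemma \ref{lem:o}(2).
\end{proof}

\begin{lem}\label{lem:step}
Let $\delta>0$ and $\Delta=\delta m'$ satisfy $\Delta+\zeta\le\hbar$. Let $G$ be of the form \eqref{eq:G}, with $\lambda\ge\lambda_0$ and $\tau_0\le\tau\le1-\delta$. Suppose that $[o]=0$ in $HF_n^{[0,b)}(G)$, where $\Delta<b\le E-\zeta$. Then there is a $G''\ge G$ of the same form, with parameters $\lambda''\ge\lambda$ and $\tau+\delta$, such that
\[
[o]=0\quad\text{in }HF_n^{[0,b-\Delta+\zeta)}(G'').
\]
\end{lem}

\begin{proof}
Put $a=b-\Delta>0$, and choose $y\in CF_{n+1}^{[0,b)}(G)$ with $\partial y=o$. Since $o$ has action $0<a$, the chain $y$ is a cycle in $CF^{[a,b)}(G)$.

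Let $G'\ge G+\lambda\kappa K+\delta\eta H$ be of the form \eqref{eq:G} with parameters $2\lambda$ and $\tau+\delta$. Consider a continuation solution $u$ which contributes to the map $CF^{[a,b)}(G)\to CF^{[a,b)}(G')$, so that $\E(u)<\Delta\le\hbar$. For $T$ large, Lemma \ref{lem:slow} provides an $s_0$ for which $\gamma=u(s_0)$ is an $\epsilon$-orbit of $G_{s_0}$ and
\[
\lambda\int\kappa K(\gamma)+\delta\int\eta H(\gamma)\le\Delta.
\]
Thus $\int\eta H(\gamma)\le m'$, and $\lambda\int\kappa K(\gamma)\le c$, which gives $\int\kappa K(\gamma)\le\sigma$. By Lemma \ref{lem:almost}, $\gamma(0)\in B_1$ and the local action of $\gamma$ is at most $3c$.

By Lemma \ref{lem:confine}, the output of $u$ is a generator of some $C_\beta^{[a,b)}(G')$, with local action at most $3c$. In particular $\omega(\beta)\ge a-3c$, so $b+\zeta-\omega(\beta)\le4c$. By Theorem \ref{T:local}(1), the image of $y$ in $CF^{[a,b)}(G')$ is therefore a finite sum of cycles $y_\beta\in C_\beta^{[a,b)}(G')$ of degree $n+1$.

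If $\omega(\beta)\in[a+\zeta,b+\zeta)$, then $0<\omega(\beta)<E$, and so $\mathcal H_{n+1-\mu(\beta)}(\beta)=0$. Theorem \ref{T:local}(2) thus applies to every $y_\beta$. We obtain $G''\ge G'$ such that $y$ maps to zero in $HF^{[a+\zeta,b+\zeta)}(G'')$. This means that the image of $y$ in $CF^{[0,b+\zeta)}(G'')$ has the form $\partial z+y'$, with $y'\in CF^{[0,a+\zeta)}(G'')$. Applying $\partial$ and Lemma \ref{lem:o}(2) gives $\partial y'=\pm o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Choose an integer $M$ so that $\delta=(1-\tau_0)/M$ satisfies $\Delta=\delta m'\le\hbar/2$. By \eqref{eq:room}, $M\Delta>b_0$. The constants chosen so far do not depend on $\nu$. We now take $\nu$ so small that the preceding results apply and
\[
\zeta\le\min(\hbar/2,\,E-b_0),\qquad M(\Delta-\zeta)>b_0.
\]
Put $b_j=b_0-j(\Delta-\zeta)$, and let $j_0$ be the first index with $b_{j_0}\le\Delta$. Then $j_0\le M$ and $b_{j_0}>0$. Start from Lemma \ref{lem:base} and apply Lemma \ref{lem:step} $j_0$ times. We obtain a Hamiltonian $G$, with $\tau=\tau_0+j_0\delta\le1$ and $\lambda\ge\lambda_0$, such that $[o]=0$ in $HF_n^{[0,b_{j_0})}(G)$. Since $b_{j_0}\le\hbar$, this contradicts Theorem \ref{T:local}(3).
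\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $H_0$ be admissible. Then $D$ is contractible, so the pair $(\Lambda_\beta|_D,\Lambda_\beta|_{\partial D})$ is homotopy equivalent to $(D,\partial D)\times\Omega_\beta$, where $\Omega_\beta$ is a union of components of $\Omega L$. The local system is trivial on it. By Lefschetz duality, $H_*(D,\partial D;\K)$ is $\K$ in degree $n$ and zero otherwise. The group in Theorem \ref{T:general} is therefore $H_{1-\mu(\beta)}(\Omega_\beta;\K)$, which vanishes by hypothesis. Hence $m(H_0)\le d(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:aspherical}]
Take $\K=\Q$. Since $L$ is orientable, $1-\mu(\beta)$ is always odd. Every component of $\Omega L$ is homotopy equivalent to the loop space $\Omega\tilde L$ of the universal cover. By \cite{MM65}, $H_*(\Omega\tilde L;\Q)$ is the enveloping algebra of $\pi_*(\Omega\tilde L)\otimes\Q$, which lies in even degrees by assumption. So Theorem \ref{T:main} applies.
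\end{proof}

\begin{proof}[Proof of Theorem \ref{T:domain}]
Take $\K=\Z/2$. In the Serre spectral sequence of $(\Lambda_\beta|_D,\Lambda_\beta|_{\partial D})\to(D,\partial D)$, Lefschetz duality identifies $E^2_{i,j}$ with $H^{n-i}(D)$ with local coefficients. This vanishes for $i<n+2-N_L$. On the other hand, $\omega(\beta)>0$ implies $n+1-\mu(\beta)\le n+1-N_L$. The group in Theorem \ref{T:general} is thus zero, and $m(H)\le d(L)$.
\end{proof}

\end{document}
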